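\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corol}{Corollary}
\numberwithin{corol}{section}
\newtheorem{lemma}{Lemma}
\numberwithin{lemma}{section}
\theoremstyle{definition}
\newtheorem{defin}{Definition}
\numberwithin{defin}{section}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\rank}{rank}
\newcommand{\re}{\mathbb{R}}
\newcommand{\co}{\mathbb{C}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\Ob}{\mathcal{O}}
\newcommand{\pO}{\partial\mathcal{O}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\e}{\epsilon}

\title[Resonances of impedance obstacles]{Optimal Lower Bounds on the Number of Resonances for Impedance Obstacles}
\author{Claude}
\date{Autonomous unpublished manuscript}

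\begin{document}
\begin{abstract}
We show that every bounded Lipschitz obstacle in $\re^3$ with an impedance boundary condition of nonzero reactance has between $cr^3$ and $Cr^3$ resonances of modulus at most $r$. No convexity, symmetry, trapping or genericity is assumed. For acoustic waves, this covers the whole circle of energy conserving local boundary conditions except for two points, the Dirichlet and Neumann conditions. The lower bound follows from a sum rule showing that, on average, the resonances far from the real axis are at least as numerous as the eigenfrequencies of the interior. The results also hold for anisotropic elastic waves, and in all dimensions $d\equiv 3\pmod 4$.
\end{abstract}

\maketitle

\section{Introduction}
Let $\Ob\subset\re^d$, $d\geq 3$ odd, be a bounded obstacle, e.g.\ a polyhedron, a union of convex bodies or a Helmholtz resonator, and let $N(r)$ count its resonances of modulus at most $r$. Close to the real axis, resonances are tied to the singularities of waves. Galkowski \cite{Galk} made the method of Vainberg \cite{Vain} quantitative, and showed that singularities of the wave trace force $r^{1-\e}$ resonances into logarithmic regions whose width is set by the rate of smoothing. These can be a very small part of the total. For smooth obstacles Melrose \cite{Mel} proved that
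\begin{equation}\label{eqn:melrose}
N(r)\leq Cr^d,\qquad r\geq 1,
\end{equation}
a bound later extended by Sj\"ostrand--Zworski \cite{SjZw} and Vodev \cite{Vod}. Whether this order is attained by \emph{every} obstacle is a long-standing question.

It is attained by the ball (Zworski \cite{ZwRad}, Stefanov \cite{StUp}) and by obstacles that support sufficiently many quasimodes (Stefanov \cite{StQ}). For a general obstacle, the known lower bound is $cr^{d-1}$. It goes back to Lax--Phillips \cite{LP} and Beale \cite{Beale}, who counted purely imaginary resonances. In even dimensions the optimal bound was proved for all obstacles by Christiansen \cite{Ch1,Ch2}, and for potentials it holds generically \cite{ChHi,Cun}. We do not know of a published result in odd dimensions that gives order $r^d$ for obstacles of all shapes. Here we prove such a result for impedance boundary conditions. Our method does not reach the Dirichlet or the Neumann condition, and we leave those two cases open.

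\subsection{The number of resonances}
In order to treat acoustic and elastic waves together, we consider an $m\times m$ system with constant real coefficients,
$$P=-\sum_{j,k=1}^d\partial_jA_{jk}\partial_k,\qquad A_{jk}=A_{kj}^T,\qquad a(\xi):=\sum_{j,k}A_{jk}\xi_j\xi_k>0\quad(\xi\neq0).$$
Its energy form on an open set $G$ is $\mc{E}_G(u,v):=\int_G\sum\la A_{jk}\partial_ku,\partial_jv\ra dx$. We assume that the integrand of $\mc{E}_G(u,u)$ is always nonnegative and that
\begin{equation}\label{eqn:korn}
\|u\|^2_{H^1(G)}\leq C_G\big(\mc{E}_G(u,u)+\|u\|_{L^2(G)}^2\big)
\end{equation}
for every bounded Lipschitz open set $G$. The main example is $P=-\Delta$.

Let $\Ob\subset B(0,R)$ be a nonempty Lipschitz open set such that $\Omega:=\re^d\setminus\overline{\Ob}$ is connected. Let $\nu$ be the unit normal pointing into $\Omega$ and write $\partial_\nu=\sum\nu_jA_{jk}\partial_k$. We study
\begin{equation}\label{eqn:wave}
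(\partial_t^2+P)U=0\ \text{ in }\Omega,\qquad \partial_\nu U+iZ\partial_tU=0\ \text{ on }\pO,
\end{equation}
where $Z\in L^\infty(\pO;\co^{m\times m})$. For $U=e^{-i\lambda t}u$, the boundary condition reads $\partial_\nu u+\lambda Zu=0$. Writing $\Re Z=(Z+Z^*)/2$ and $\Im Z=(Z-Z^*)/2i$, we assume that for some $c_0>0$,
\begin{equation}\label{eqn:Z}
\Im Z\geq 0\ \text{ a.e.},\qquad\text{and either}\quad \Re Z\geq c_0\ \text{ a.e.}\quad\text{or}\quad\Re Z\leq -c_0\ \text{ a.e.}
\end{equation}
The first condition says that energy does not increase. It is conserved when $\Im Z=0$. The second says that the boundary has nonzero reactance.

Since $d$ is odd, $R_0(\lambda):=(P-\lambda^2)^{-1}$, acting on compactly supported distributions on $\re^d$, continues from $\Im\lambda>0$ to an entire function (see Section \ref{sec:free}). We use the standard description of resonances by outgoing solutions (cf.\ \cite[Chapter 4]{DZ}).

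\begin{defin}
For $\Im\lambda_0<0$, let $\mc{R}(\lambda_0)$ be the space of solutions to \eqref{eqn:wave} of the form $U=e^{-i\lambda_0t}\sum_{k=0}^Kt^ku_k(x)$, $u_k\in H^1_{\rm loc}(\overline\Omega)$, such that for large $|x|$,
$$U=\Res_{\lambda=\lambda_0}e^{-i\lambda t}R_0(\lambda)f(\lambda)$$
for some polynomial $f$ in $(\lambda-\lambda_0)^{-1}$ with compactly supported distributions as coefficients. We call $\lambda_0$ a \emph{resonance} of multiplicity $\dim\mc{R}(\lambda_0)$ if this space is nonzero.
\end{defin}

Let $\Lambda$ be the set of resonances, repeated according to multiplicity, and $N(r):=\#\{\lambda\in\Lambda\mid|\lambda|\leq r\}$.

\begin{theorem}\label{thm:main}
Suppose that $d\equiv3\pmod 4$ and that \eqref{eqn:Z} holds. Then there are $c,C,r_0>0$ such that
$$cr^d\leq N(r)\leq Cr^d,\qquad r\geq r_0.$$
The constants $c$ and $C$ depend only on $P$, $R$ and the volume $|\Ob|$.
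\end{theorem}

\subsection{A sum rule}
Theorem \ref{thm:main} comes from a comparison with the interior spectrum. Let $\sigma_k^2$, $\sigma_k>0$, be the Dirichlet eigenvalues of $P$ on $\Ob$. Weyl's law \cite{BiSo} states that
\begin{equation}\label{eqn:weyl}
\#\{k\mid\sigma_k\leq r\}\sim Wr^d,\qquad W:=\frac{|\Ob|}{d(2\pi)^d}\int_{S^{d-1}}\operatorname{tr}a(\omega)^{-d/2}d\omega.
\end{equation}
For $\lambda\neq0$, let $\phi(\lambda)\in[0,\pi/2]$ be the angle between $\lambda$ and the imaginary axis, and put
$$\psi(\lambda):=\frac{\sin(d\,\phi(\lambda))}{|\lambda|^d},\qquad N_+(r):=\#\{\lambda\in\Lambda\mid |\lambda|\leq r,\ \psi(\lambda)>0\}.$$

\begin{theorem}\label{thm:sum}
Under the hypotheses of Theorem \ref{thm:main} there is $C_P$, depending only on $P$, such that for all $0<\e\leq\frac12$,
\begin{equation}\label{eqn:sum}
\liminf_{r\to\infty}\sum_{\lambda\in\Lambda,\ \e r<|\lambda|\leq r}\psi(\lambda)\geq 2dW\log\frac1\e-C_PR^d.
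\end{equation}
In particular, the lower bound in Theorem \ref{thm:main} holds for $N_+(r)$, and
\begin{equation}\label{eqn:limsup}
\limsup_{r\to\infty}\frac{N_+(r)}{r^d}\geq 2W.
\end{equation}
\end{theorem}

\begin{remark}\leavevmode
\begin{itemize}
\item The number $2W$ is the density of the interior eigenfrequencies $\pm\sigma_k$.
\item The weight $\psi$ is negative near the real axis. Thus $N_+$ does not count the resonances produced by trapping or those in logarithmic regions.
\item The upper bound is proved for all odd $d\geq3$. When $d\equiv1\pmod4$, $\psi$ is positive on the real axis and our argument gives no lower bound.
\end{itemize}
\end{remark}

\subsection{Applications to acoustic and elastic scattering}
For $P=-\Delta$, the energy flux through the boundary is $\Re(\partial_\nu U\,\overline{\partial_tU})$. The complex lines on which this form vanishes make up a circle of boundary conditions,
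\begin{equation}\label{eqn:circle}
\cos\alpha\;\partial_\nu U+i\sin\alpha\;\partial_tU=0,\qquad\alpha\in\re/\pi\mathbb{Z}.
\end{equation}
The values $\alpha=0$ and $\alpha=\pi/2$ give the Neumann and Dirichlet problems.

\begin{corol}\label{cor:acoustic}
Let $\Ob\subset\re^3$ be any obstacle as above and let $\alpha\neq0,\pi/2$. Then the wave equation with the condition \eqref{eqn:circle} has $cr^3\leq N(r)\leq Cr^3$ for large $r$, and
\begin{equation}\label{eqn:explicit}
\limsup_{r\to\infty}\frac{\#\{\lambda\in\Lambda\mid|\lambda|\leq r,\ \Im\lambda<-|\lambda|/2\}}{r^3}\geq\frac{|\Ob|}{3\pi^2}.
\end{equation}
\end{corol}

In linear elasticity, $\partial_\nu u$ is the traction and \eqref{eqn:korn} is Korn's inequality \cite{Nit}.

\begin{corol}\label{cor:elastic}
Theorems \ref{thm:main} and \ref{thm:sum} hold in any homogeneous elastic medium in $\re^3$ whose elasticity tensor is positive definite on symmetric matrices. If the medium is isotropic, with pressure and shear speeds $c_p$ and $c_s$, then \eqref{eqn:explicit} holds with its right hand side multiplied by $c_p^{-3}+2c_s^{-3}$.
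\end{corol}

\subsection{Counting zeros from the imaginary axis}
We deduce these results from the following statement about holomorphic functions. It is a variant, of order $d$, of Carleman's formula \cite[Chapter V]{Lev}.

\begin{theorem}\label{thm:carleman}
Let $d$ be odd, $B>0$ and $0<s\leq r/2$. Suppose that $F$ is holomorphic in $|\lambda|<10r$, with zeros $\lambda_j$, and that
\begin{align*}
\log|F(\lambda)|&\leq B\max(|\lambda|,s)^d, && |\lambda|<10r,\\
\log|F(\pm i\tau)|&\geq-Bs^d, && s\leq\tau\leq2r.
\end{align*}
Then, with $C_d$ depending only on $d$,
$$\#\{j\mid|\lambda_j|\leq r\}\leq C_dBr^d,\qquad\sum_{s<|\lambda_j|\leq r}\psi(\lambda_j)\geq-C_dB.$$
\end{theorem}

We apply this to the determinant of a boundary integral operator. It vanishes at the resonances, and also at the real points $\pm\sigma_k$, where $\psi<0$. The resonances must make up for these negative terms.

The main difficulty is the lower bound on the negative imaginary axis, where the operator is exponentially large. There $R_0(\lambda)$ is symmetric while $\lambda\Re Z$ is skew and definite, so the large terms drop out when we take imaginary parts. Symmetry at imaginary frequencies was first exploited by Lax--Phillips \cite{LP}. The closest precedent for our use of it is the work of Christiansen \cite{Ch1,Ch2}, who bounds the scattering determinant from below on the imaginary axis in even dimensions. There the skewness is supplied by the dimension. The Dirichlet and Neumann problems in odd dimensions have no skew term, and they do have resonances on the imaginary axis.

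\subsection{Organization of the paper}
Section \ref{sec:carleman} contains the proof of Theorem \ref{thm:carleman}. We construct the determinant and bound it from above in Section \ref{sec:det}, and bound it from below in Section \ref{sec:axis}. Theorems \ref{thm:main} and \ref{thm:sum} and their corollaries are proved in Section \ref{sec:proofs}.

\section{Proof of Theorem \ref{thm:carleman}}\label{sec:carleman}
In this section constants depend only on $d$. Let $V=\log|F|$ and $s\leq\rho\leq2r$. On the disc with center $i\rho$ and radius $3\rho$ we have $V\leq B(4\rho)^d$, and at its center $V\geq-B\rho^d$. Jensen's formula and the sub-mean value inequality on this disc give
\begin{equation}\label{eqn:jensen}
\#\{j\mid|\lambda_j|\leq\rho\}\leq CB\rho^d,\qquad\int_{|\lambda|\leq2\rho}|V|\,dxdy\leq CB\rho^{d+2},
\end{equation}
where $\lambda=x+iy$. This proves the first assertion.

Since $d$ is odd,
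$$\psi(\lambda)=\sin(d\pi/2)\operatorname{sgn}(x)\Re\lambda^{-d}.$$
Hence $\psi$ is harmonic off the imaginary axis. Near that axis, away from $0$, we have $\psi=d|x||y|^{-d-1}+O(|x|^3)$. So, as distributions on $\co\setminus\{0\}$,
$$\Delta\psi=2d|y|^{-d-1}\delta(x).$$
Choose a smooth radial function $0\leq\eta\leq1$, supported in $s<|\lambda|<2r$ and equal to $1$ on $2s\leq|\lambda|\leq r$, with $|\nabla^k\eta|\leq C|\lambda|^{-k}$ for $k=1,2$. Now $\Delta V=2\pi\sum\delta_{\lambda_j}$, and $V$ is smooth near the part of the imaginary axis in the support of $\eta$. Therefore
\begin{multline*}
2\pi\sum_j(\eta\psi)(\lambda_j)=2d\int_s^{2r}\eta(\tau)\frac{V(i\tau)+V(-i\tau)}{\tau^{d+1}}d\tau\\+\int V(2\nabla\eta\cdot\nabla\psi+\psi\Delta\eta)\,dxdy.
\end{multline*}
The first term on the right is at least $-4B$. In the second, the factor multiplying $V$ is $O(|\lambda|^{-d-2})$ and is supported in the annuli $s\leq|\lambda|\leq2s$ and $r\leq|\lambda|\leq2r$. By \eqref{eqn:jensen} that term is $O(B)$. Also by \eqref{eqn:jensen}, the sum of $|\psi(\lambda_j)|$ over the zeros in these annuli is $O(B)$. We may thus replace $\eta$ by the indicator of $s<|\lambda|\leq r$ on the left, which completes the proof.\qed

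\section{A determinant on the boundary}\label{sec:det}
In Sections \ref{sec:det} and \ref{sec:axis}, $d\geq3$ is any odd integer, $r$ is large and $|\lambda|<10r$. Constants $C$ may depend on $P$, $\Ob$, $R$ and $Z$, while constants $C_P$ depend only on $P$. Neither depends on $r$ or $\lambda$.

\subsection{Functional setup}
We refer to \cite[Chapters 3 and 4]{McL} for traces, weak conormal derivatives and Green's formulae on Lipschitz domains. Fix a large constant $L$, to be chosen in Lemma \ref{lem:M}, and put $\mu=Lr$. We use the norm
$$\|u\|_{H^1_\mu}^2:=\|\nabla u\|_{L^2}^2+\mu^2\|u\|_{L^2}^2$$
and write $H^{-1}_\mu$ for the dual of $H^1_\mu(\re^d)$. Let $\gamma$ be the trace on $\pO$, and let $\mc{H}=H^{-1/2}(\pO;\co^m)$ with the Hilbert norm
$$\|g\|:=\|\gamma^*g\|_{H^{-1}_\mu}.$$
The following facts hold uniformly in $\mu\geq1$. Stein's extension operators \cite[Chapter VI]{Stein} from $\Ob$ and from $\Omega$ are bounded on $L^2$ and on $H^1$, hence on $H^1_\mu$. The forms $\mc{E}_G(u,u)+\mu^2\|u\|_{L^2(G)}^2$ are equivalent to $\|u\|^2_{H^1_\mu(G)}$ for $G=\Ob,\Omega$. (For $\Omega$, use \eqref{eqn:korn} near the boundary and the Fourier transform away from it.) Finally, the trace inequality $\|\gamma u\|_{L^2}^2\leq C\|u\|_{L^2}\|u\|_{H^1}$ and duality give
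\begin{equation}\label{eqn:trace}
\|\gamma u\|_{L^2(\pO)}\leq C\mu^{-1/2}\|u\|_{H^1_\mu},\qquad\|g\|\leq C\mu^{-1/2}\|g\|_{L^2(\pO)}.
\end{equation}

We write $\partial_\nu^+$ and $\partial_\nu^-$ for the conormal derivatives taken from $\Omega$ and from $\Ob$. If $u\in H^1_{\rm loc}(\re^d)$ solves $(P-\lambda^2)u=0$ off $\pO$, then
\begin{equation}\label{eqn:jump}
(P-\lambda^2)u=\gamma^*(\partial_\nu^-u-\partial_\nu^+u).
\end{equation}

\subsection{The free resolvent}\label{sec:free}
For $\Im\lambda>0$ we decompose
\begin{equation}\label{eqn:split}
R_0(\lambda)=R_0(i\mu)+Q(\lambda)+K(\lambda).
\end{equation}
Here $Q(\lambda)$ is the Fourier multiplier
$$1_{|\xi|>L\mu}\big[(a(\xi)-\lambda^2)^{-1}-(a(\xi)+\mu^2)^{-1}\big],$$
and $K(\lambda)$ is convolution with $k_\lambda-k_{i\mu}$, where
$$k_\lambda(x):=(2\pi)^{-d}\int_{|\xi|\leq L\mu}e^{ix\cdot\xi}(a(\xi)-\lambda^2)^{-1}d\xi.$$
For $L$ large, the symbol of $Q(\lambda)$ is holomorphic in $|\lambda|<10r$ and bounded by $C\mu^2|\xi|^{-4}$, with $C$ independent of $L$.

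To continue $k_\lambda$, put $b(\omega)=a(\omega)^{-1/2}$ and $\beta=\max_{|\omega|=1}\|b(\omega)\|$. Since $d$ is odd, we may use polar coordinates $\xi=\rho\omega$ with $\rho$ of either sign. We have
$$(\rho^2a(\omega)-\lambda^2)^{-1}=\frac{b^2}{2\rho}\big[(\rho-\lambda b)^{-1}+(\rho+\lambda b)^{-1}\big],$$
and the two terms are exchanged by $(\rho,\omega)\mapsto(-\rho,-\omega)$. Hence
\begin{equation}\label{eqn:k}
k_\lambda(x)=\frac1{2(2\pi)^d}\int_{S^{d-1}}\int_{-L\mu}^{L\mu}e^{i\rho x\cdot\omega}\rho^{d-2}b^2(\rho-\lambda b)^{-1}d\rho\, d\omega.
\end{equation}
For $L$ large the eigenvalues of $\lambda b$ have modulus at most $L\mu/2$. Deforming the $\rho$ contour to the lower semicircle continues $k_\lambda$, and with it \eqref{eqn:split}, to $|\lambda|<10r$. As $r$ is arbitrary, $R_0(\lambda)$ is entire. By continuation it is both a left and a right inverse of $P-\lambda^2$ on compactly supported distributions.

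For $g\in\mc{H}$, the function $w=K(\lambda)\gamma^*g$ extends holomorphically to $\co^d$. Pairing $\gamma^*g$ with the kernel, cut off to $B(0,2R)$, we obtain
\begin{equation}\label{eqn:type}
|w(z)|\leq e^{Cr(1+|z|)}\|g\|,\qquad z\in\co^d,\quad|\lambda|<10r.
\end{equation}
When $\Im\lambda\geq0$ we can instead move the contour down by one unit, keeping its endpoints fixed. This gives
\begin{equation}\label{eqn:type2}
|w(x+z)|\leq r^Ce^{Cr|z|}\|g\|,\qquad x\in\pO,\quad z\in\co^d,\quad\Im\lambda\geq0.
\end{equation}
When $\Im\lambda<0$, the integral \eqref{eqn:k} over the real segment equals $k_{-\lambda}$. So by the residue theorem
\begin{equation}\label{eqn:t}
k_\lambda=k_{-\lambda}+t_\lambda,\qquad t_\lambda(x):=\frac{\pi i\lambda^{d-2}}{(2\pi)^d}\int_{S^{d-1}}e^{i\lambda(x\cdot\omega)b(\omega)}b(\omega)^d\,d\omega.
\end{equation}

\subsection{Definition of the determinant and upper bounds}
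Let $B_\lambda:=\partial_\nu^++\lambda Z\gamma$ and define operators on $\mc{H}$ by
\begin{gather*}
A(\lambda):=-B_\lambda R_0(\lambda)\gamma^*=M(\lambda)-\mc{K}(\lambda),\\
M(\lambda):=-B_\lambda(R_0(i\mu)+Q(\lambda))\gamma^*,\qquad\mc{K}(\lambda):=B_\lambda K(\lambda)\gamma^*.
\end{gather*}

\begin{lemma}\label{lem:M}
If $L$ is large enough, then $M(\lambda)$ is invertible and $\|M(\lambda)^{\pm1}\|\leq C$ for $|\lambda|<10r$.
\end{lemma}
\begin{proof}
In this proof constants are independent of $L$. Let $M_0=-\partial_\nu^+R_0(i\mu)\gamma^*$. With $u=R_0(i\mu)\gamma^*g$, the equation $M_0g=h$ means that
\begin{equation}\label{eqn:neumann}
\mc{E}_\Omega(u,\varphi)+\mu^2\la u,\varphi\ra_{L^2(\Omega)}=\la h,\gamma\varphi\ra,\qquad\varphi\in H^1(\re^d).
\end{equation}
This shows that $\|M_0\|\leq C$. Conversely, given $h$, the Lax--Milgram lemma provides a unique $u\in H^1(\Omega)$ solving \eqref{eqn:neumann}, and $\|u\|_{H^1_\mu(\Omega)}\leq C\|h\|$. Extend $u$ to $\Ob$ by solving the Dirichlet problem for $P+\mu^2$. This extension minimizes the energy, so $\|u\|_{H^1_\mu(\re^d)}\leq C\|h\|$. By \eqref{eqn:jump}, $(P+\mu^2)u=\gamma^*g$ with $\|g\|\leq C\|h\|$, and $g$ is the unique solution of $M_0g=h$. Thus $\|M_0^{-1}\|\leq C$.

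For $v=Q(\lambda)\gamma^*g$, the bound on the symbol of $Q$ gives
$$\|v\|_{H^1_\mu}\leq CL^{-2}\|g\|,\qquad\|\nabla v\|_{H^1_\mu}\leq C\mu L^{-1}\|g\|.$$
By \eqref{eqn:trace}, $\|B_\lambda v\|\leq CL^{-1}\|g\|$ and $\|\lambda Z\gamma R_0(i\mu)\gamma^*g\|\leq C|\lambda|\mu^{-1}\|g\|$. Hence $\|M(\lambda)-M_0\|\leq CL^{-1}$, and the lemma follows.
\end{proof}

We now fix $L$. For a compact operator $X$ with singular values $s_j(X)$, let $\ell(X):=\sum_j\log(1+s_j(X))$. The inequalities of Weyl and Ky Fan (see \cite[Appendix B]{DZ}) give
\begin{equation}\label{eqn:ell}
\log|\det(I+X)|\leq\ell(X),\qquad\ell(X+Y)\leq2\ell(X)+2\ell(Y).
\end{equation}
Suppose that $\Theta\geq0$ and that, for every integer $n\geq0$, $X$ is within $e^{\Theta-n}$ of an operator of rank at most $\varrho n^p$. Then
\begin{equation}\label{eqn:approx}
\ell(X)=\int_0^\infty\frac{\#\{j\mid s_j(X)>s\}}{1+s}ds\leq\varrho\int_0^{e^\Theta}\frac{(1+\Theta-\log s)^p}{1+s}ds\leq C_p\varrho(1+\Theta)^{p+1}.
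\end{equation}

\begin{lemma}\label{lem:rank}
We can write $\mc{K}(\lambda)=\mc{K}_1+\mc{K}_2$ so that, for every integer $n\geq0$,
\begin{enumerate}
\item $\mc{K}_1$ is within $r^Ce^{-n}$ of an operator of rank at most $Cr^{d-1}n^d$,
\item $\mc{K}_2$ is within $r^Ce^{5\beta R|\lambda|-n}$ of an operator of rank at most $C_Pn^{d-1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $\Im\lambda\geq0$, take $\mc{K}_2=0$. Otherwise, following \eqref{eqn:t}, take $\mc{K}_1=B_\lambda K(-\lambda)\gamma^*$ and $\mc{K}_2g=B_\lambda(t_\lambda*\gamma^*g)$. For smooth $w$, $B_\lambda w$ is a pointwise linear combination of $w$ and $\nabla w$ with coefficients of size $O(r)$. By \eqref{eqn:trace}, it is therefore enough to approximate $w$ and $\nabla w$ uniformly on $\pO$, linearly in $g$.

For (1), divide $\pO$ into at most $Cr^{d-1}$ Borel sets of diameter at most $1/r$ and pick a point in each. By \eqref{eqn:type2} and Cauchy's estimates, $w$ and $\nabla w$ are bounded by $r^C\|g\|$ on the complex ball of radius $3/r$ about that point. So their Taylor polynomials of degree less than $n$ approximate them within $r^C3^{-n}\|g\|$ on the corresponding set. This uses at most $Cr^{d-1}n^d$ coefficients.

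For (2), write
$$(t_\lambda*\gamma^*g)(x)=\int_{S^{d-1}}e^{i\lambda(x\cdot\omega)b(\omega)}G(\omega)d\omega,\qquad|G(\omega)|\leq r^Ce^{2\beta R|\lambda|}\|g\|,$$
with $G$ linear in $g$. Replace the exponential by the first $n$ terms of its series. Since $\sum_{j\geq n}y^j/j!\leq e^{ey-n}$ for $y\geq0$, the error in $C^1(B(0,R))$ is at most $r^Ce^{5\beta R|\lambda|-n}\|g\|$. If $\kappa$ is an eigenvalue of $b(\omega)$, then $\kappa\omega$ lies on the algebraic hypersurface
$$\Sigma=\{\xi\in\re^d\mid\det(a(\xi)-I)=0\}.$$
Diagonalizing $b(\omega)$, we see that each component of the truncated integral lies in the span of the functions
$$x\mapsto\sum_{j<n}\frac{(i\lambda x\cdot\xi)^j}{j!},\qquad\xi\in\Sigma.$$
The dimension of this span is at most that of the space of polynomials in $\xi$ of degree less than $n$, restricted to $\Sigma$. Multiples of $\det(a(\xi)-I)$ restrict to zero, so that dimension is at most $C_Pn^{d-1}$.
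\end{proof}

The holomorphic family $\mc{K}(\lambda)$ is thus bounded in trace norm for each fixed $r$, and we may define a holomorphic function on $|\lambda|<10r$ by
$$F_r(\lambda):=\det\big(M(\lambda)^{-1}A(\lambda)\big)=\det\big(I-M(\lambda)^{-1}\mc{K}(\lambda)\big).$$
Lemmas \ref{lem:M} and \ref{lem:rank}, together with \eqref{eqn:ell} and \eqref{eqn:approx}, give
\begin{equation}\label{eqn:upper}
\log|F_r(\lambda)|\leq C_PR^d|\lambda|^d+Cr^{d-1}(\log r)^{d+1}.
\end{equation}
We record one more consequence of Lemma \ref{lem:rank}. Given $q>0$, sum the singular values beyond those corresponding to $n=C_q\log r$ in (1) and to $n=C_qr$ in (2). For $C_q$ large this yields
\begin{equation}\label{eqn:XY}
\mc{K}(\lambda)=X+Y,\qquad\rank X\leq C'_qr^{d-1}(\log r)^d,\qquad\|Y\|_{\rm tr}\leq r^{-q}.
\end{equation}

\subsection{Zeros of the determinant}
\begin{lemma}\label{lem:zeros}
In $|\lambda|<10r$ the following hold.
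\begin{enumerate}
\item $F_r$ has no zeros with $\Im\lambda>0$.
\item Its zeros with $\Im\lambda<0$ are the resonances, with multiplicity.
\item It vanishes at $\pm\sigma_k$ to order at least the multiplicity of $\sigma_k^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Note that $F_r(\lambda)=0$ exactly when $A(\lambda)$ has a kernel. Also, for $\lambda\notin\re$ the Dirichlet problem for $P-\lambda^2$ in $\Ob$ is uniquely solvable.

(1) Let $\Im\lambda>0$, $A(\lambda)g=0$, $u=R_0(\lambda)\gamma^*g\in H^1(\re^d)$ and $f=\gamma u$. Green's formula in $\Omega$ gives $\mc{E}_\Omega(u,u)-\lambda^2\|u\|^2_{L^2(\Omega)}=\lambda\la Zf,f\ra$. Dividing by $\lambda$ and taking imaginary parts,
$$-\Im\lambda\,\big(|\lambda|^{-2}\mc{E}_\Omega(u,u)+\|u\|^2_{L^2(\Omega)}\big)=\la(\Im Z)f,f\ra\geq0.$$
So $u=0$ in $\Omega$. Then $u=0$ in $\Ob$ as well, and $g=0$.

(2) Let $\Im\lambda_0<0$. Call a polynomial in $(\lambda-\lambda_0)^{-1}$ without constant term a principal part. By the local factorization of Gohberg--Sigal (\cite{GoSi}, \cite[Appendix C.4]{DZ}), the order of vanishing of $F_r$ at $\lambda_0$ is the dimension of the space $\mc{G}$ of $\mc{H}$-valued principal parts $g(\lambda)$ for which $A(\lambda)g(\lambda)$ is holomorphic at $\lambda_0$. For any principal part $g$, put
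$$U_g:=\Res_{\lambda=\lambda_0}e^{-i\lambda t}R_0(\lambda)\gamma^*g(\lambda),\qquad\text{so that}\quad(\partial_t^2+P)U_g=\Res_{\lambda=\lambda_0}e^{-i\lambda t}\gamma^*g(\lambda).$$
Then $U_g|_\Omega$ satisfies the boundary condition if and only if the residue of $e^{-i\lambda t}A(\lambda)g(\lambda)$ vanishes for all $t$, that is, if and only if $g\in\mc{G}$. We claim that $g\mapsto U_g|_\Omega$ is a bijection $\mc{G}\to\mc{R}(\lambda_0)$.

If $U_g|_\Omega=0$, the leading coefficient in $t$ of $e^{i\lambda_0t}U_g|_{\Ob}$ solves the homogeneous Dirichlet problem for $P-\lambda_0^2$. Hence $U_g=0$ and $g=0$.

Now let $U\in\mc{R}(\lambda_0)$. Solving Dirichlet problems for $u_K,u_{K-1},\dots,u_0$ in turn, extend $U$ to a solution of the same form in $\Ob$ with the same trace. The jump in its conormal derivative defines a principal part $g$ with $(\partial_t^2+P)U=\Res e^{-i\lambda t}\gamma^*g$ on $\re^d$. By the definition of $\mc{R}(\lambda_0)$, we have $U=\Res e^{-i\lambda t}(R_0f+v)$ for a compactly supported principal part $v$. Hence
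$$U=\Res_{\lambda=\lambda_0}e^{-i\lambda t}R_0(\lambda)\tilde f(\lambda),\qquad\tilde f=f+(P-\lambda^2)v.$$
Applying $\partial_t^2+P$ shows that $\tilde f-\gamma^*g$ is holomorphic at $\lambda_0$. Thus $U=U_g$.

(3) Let $\varphi$ be a Dirichlet eigenfunction with eigenvalue $\sigma_k^2$, extended by zero to $\Omega$, and let $g=\partial_\nu^-\varphi$. By \eqref{eqn:jump}, $(P-\sigma_k^2)\varphi=\gamma^*g$. Since $\varphi$ has compact support, $R_0(\pm\sigma_k)\gamma^*g=\varphi$. So $\varphi\mapsto g$ embeds the eigenspace in $\ker A(\pm\sigma_k)$. The dimension of this kernel is at most the order of vanishing of $F_r$.
\end{proof}

\section{Lower bounds on the imaginary axis}\label{sec:axis}
We will need a Markov inequality: for polynomials $p$ of degree at most $n\geq1$,
\begin{equation}\label{eqn:markov}
\|p\|_{C^1(\overline\Ob)}:=\sup_{\overline\Ob}(|p|+|\nabla p|)\leq Cn^{d+2}\|p\|_{L^2(\Ob)}.
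\end{equation}
To see this, note that $\overline\Ob$ is a union of congruent copies of a truncated convex cone. On a convex body, $\sup|\nabla p|\leq Cn^2\sup|p|$ by \cite{Wil}. It follows that $|p|\geq\frac12\sup|p|$ on a subset of measure at least $cn^{-2d}$, which gives \eqref{eqn:markov}.

The next lemma is the only place where the assumption on $\Re Z$ is used.

\begin{lemma}\label{lem:key}
For $1\leq\tau\leq2r$, the operators $A(\pm i\tau)$ are invertible and $\|A(\pm i\tau)^{-1}\|\leq r^C$.
\end{lemma}
\begin{proof}
Let $\lambda=\pm i\tau$ and $g\in\mc{H}$, and put
$$u=R_0(\lambda)\gamma^*g,\qquad f=\gamma u,\qquad h=A(\lambda)g,\qquad\delta=\|h\|+\|f\|_{L^2(\pO)}.$$
Since $A(\lambda)$ is Fredholm of index zero, it is enough to prove that $\|g\|\leq r^C\|h\|$. By \eqref{eqn:jump},
\begin{equation}\label{eqn:g}
g=\partial_\nu^-u+h+\lambda Zf.
\end{equation}

\emph{Step 1: the boundary values.} The function $z\mapsto\la R_0(iz)\gamma^*g,\gamma^*g\ra$ is entire and is real for $z>0$, hence for all real $z$. So $\la g,f\ra$ is real for either sign of $\lambda$. The number
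$$\la\partial_\nu^-u,f\ra=\mc{E}_\Ob(u,u)+\tau^2\|u\|_{L^2(\Ob)}^2$$
is also real. Pairing \eqref{eqn:g} with $f$ and taking imaginary parts, we find that $\Im\la h,f\ra=\mp\tau\la(\Re Z)f,f\ra$. Therefore
\begin{equation}\label{eqn:step1}
c_0\|f\|^2_{L^2(\pO)}\leq|\la h,f\ra|\leq C\|h\|\,\|u\|_{H^1_\mu(\Ob)}.
\end{equation}
A priori, the last factor could be exponentially large compared with $\|g\|$. The next two steps bound it by $r^C\delta$.

\emph{Step 2: weak norms.} Let $v\in H^1_0(\Ob)$ solve $(P+\tau^2)v=u$. By the spectral theorem, $\|Pv\|_{L^2}+\|v\|_{H^1}\leq C\|u\|_{L^2(\Ob)}$. Ne\v cas' theorem for formally self-adjoint strongly elliptic systems on Lipschitz domains \cite[Theorem 4.24]{McL} says that if $v\in H^1_0$ and $Pv\in L^2$, then
$$\|\partial^-_\nu v\|_{L^2(\pO)}\leq C(\|Pv\|_{L^2}+\|v\|_{H^1}).$$
Green's formula gives $\|u\|^2_{L^2(\Ob)}=-\la f,\partial_\nu^-v\ra$, and hence
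\begin{equation}\label{eqn:L2}
\|u\|_{L^2(\Ob)}\leq C\delta.
\end{equation}
For $\varphi\in H^2(\re^d)$, Green's formula also gives
$$\la\partial_\nu^-u,\gamma\varphi\ra=\la u,(P+\tau^2)\varphi\ra_{L^2(\Ob)}+\la f,\partial_\nu\varphi\ra.$$
Combining this with \eqref{eqn:g} and \eqref{eqn:L2}, we obtain
\begin{equation}\label{eqn:H-2}
\|\gamma^*g\|_{H^{-2}(\re^d)}\leq r^C\delta.
\end{equation}

\emph{Step 3: strong norms.} Write $u=w+w_1$, where
$$w=K(\lambda)\gamma^*g,\qquad w_1=(R_0(i\mu)+Q(\lambda))\gamma^*g.$$
The multiplier defining $w_1$ is $O((\mu^2+|\xi|^2)^{-1})$. So $\|w_1\|_{H^1_\mu}\leq C\|g\|$ and, by \eqref{eqn:H-2}, $\|w_1\|_{L^2}\leq r^C\delta$. With \eqref{eqn:L2} this shows that $\|w\|_{L^2(\Ob)}\leq r^C\delta$.

By \eqref{eqn:type} and Cauchy's estimates, a Taylor polynomial of $w$ of degree at most $Cr$ approximates $w$ within $e^{-r}\|g\|$ in $C^1(B(0,R))$. Applying \eqref{eqn:markov} to this polynomial,
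$$\|w\|_{C^1(\overline\Ob)}\leq r^C(\delta+e^{-r}\|g\|).$$
On the other hand $M(\lambda)g=h+B_\lambda w$, so Lemma \ref{lem:M} gives
$$\|g\|\leq C\|h\|+Cr\|w\|_{C^1(\overline\Ob)}.$$
For $r$ large the term containing $e^{-r}\|g\|$ can be absorbed, and we conclude that
\begin{equation}\label{eqn:step3}
\|g\|+\|u\|_{H^1_\mu(\Ob)}\leq r^C\delta.
\end{equation}

Inserting \eqref{eqn:step3} in \eqref{eqn:step1} yields $\delta^2\leq r^C\|h\|\delta$. Thus $\delta\leq r^C\|h\|$, and a second use of \eqref{eqn:step3} gives $\|g\|\leq r^C\|h\|$.
\end{proof}

\begin{lemma}\label{lem:lower}
For $1\leq\tau\leq2r$, we have $\log|F_r(\pm i\tau)|\geq-Cr^{d-1}(\log r)^{d+1}$.
\end{lemma}
\begin{proof}
All operators are evaluated at $\lambda=\pm i\tau$. We have $F_r^{-1}=\det(I+A^{-1}\mc{K})$. By Lemmas \ref{lem:M} and \ref{lem:key} there is $q$ such that
$$\|A^{-1}\|\leq r^q,\qquad\|A^{-1}\mc{K}\|=\|A^{-1}M-I\|\leq r^q.$$
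Apply \eqref{eqn:XY} with this $q$ and let $J=\rank X$. The first $J$ singular values of $A^{-1}\mc{K}$ are at most $r^q$, and the others satisfy $s_{J+j}(A^{-1}\mc{K})\leq r^qs_j(Y)$. Hence
$$-\log|F_r|\leq\ell(A^{-1}\mc{K})\leq J\log(1+r^q)+1\leq Cr^{d-1}(\log r)^{d+1}.\qedhere$$
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:sum}}\label{sec:proofs}
Fix $0<\e\leq\frac12$, and let $B=2C_PR^d$ with $C_P$ as in \eqref{eqn:upper}. Since $r^{d-1}(\log r)^{d+1}=o(r^d)$, the bound \eqref{eqn:upper} and Lemma \ref{lem:lower} show that $F_r$ satisfies the hypotheses of Theorem \ref{thm:carleman} with $s=\e r$ once $r$ is large. By Lemma \ref{lem:zeros}, the first conclusion of that theorem gives $N(r)\leq C_dBr^d$. This is the upper bound in Theorem \ref{thm:main}.

Now let $d\equiv3\pmod4$, so that $\psi(\lambda)=-|\lambda|^{-d}$ for real $\lambda$. By Lemma \ref{lem:zeros}, the nonreal zeros of $F_r$ are the resonances and the real zeros include the $\pm\sigma_k$. Moving the real zeros to the other side in the second conclusion of Theorem \ref{thm:carleman}, we get
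$$\sum_{\lambda\in\Lambda,\ \e r<|\lambda|\leq r}\psi(\lambda)\geq2\sum_{\e r<\sigma_k\leq r}\sigma_k^{-d}-C_dB.$$
By \eqref{eqn:weyl} and summation by parts, the sum on the right tends to $dW\log(1/\e)$ as $r\to\infty$. This proves \eqref{eqn:sum}.

Choose $\e$, depending only on $P$, $R$ and $|\Ob|$, so that the right hand side of \eqref{eqn:sum} exceeds $1$. Each term on the left is at most $(\e r)^{-d}$. Therefore
$$N(r)\geq N_+(r)\geq\e^dr^d$$
for all large $r$, which completes the proof of Theorem \ref{thm:main}.

To prove \eqref{eqn:limsup}, let $D=\limsup N_+(r)/r^d$, which is finite. Summation by parts gives
$$\limsup_{r\to\infty}\sum_{\lambda\in\Lambda,\ \e r<|\lambda|\leq r}\psi(\lambda)\leq\limsup_{r\to\infty}\int_{\e r}^r\rho^{-d}dN_+(\rho)\leq D+dD\log\frac1\e.$$
Comparing with \eqref{eqn:sum} and letting $\e\to0$ shows that $D\geq2W$. This completes the proof of Theorem \ref{thm:sum}.

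Finally, suppose that $d=3$. For $\Im\lambda<0$, the inequality $\psi(\lambda)>0$ implies $\phi(\lambda)<\pi/3$, that is, $\Im\lambda<-|\lambda|/2$. Corollary \ref{cor:acoustic} follows by taking $Z=\tan\alpha$, since $W=|\Ob|/6\pi^2$ for the Laplacian. In isotropic elasticity $a(\omega)$ has eigenvalues $c_p^2,c_s^2,c_s^2$, so $W=(c_p^{-3}+2c_s^{-3})|\Ob|/6\pi^2$. This gives Corollary \ref{cor:elastic}.\qed

\begin{thebibliography}{99}
\bibitem{Beale} J.~T. Beale. Purely imaginary scattering frequencies for exterior domains. \emph{Duke Math. J.}, 41:607--637, 1974.
\bibitem{BiSo} M.~Sh. Birman and M.~Z. Solomyak. \emph{Quantitative analysis in Sobolev imbedding theorems and applications to spectral theory}. Amer. Math. Soc. Transl. Ser. 2, vol. 114, 1980.
\bibitem{Ch1} T.~J. Christiansen. Lower bounds for resonance counting functions for obstacle scattering in even dimensions. arXiv:1409.7608.
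\bibitem{Ch2} T.~J. Christiansen. A sharp lower bound for a resonance-counting function in even dimensions. arXiv:1510.04952.
\bibitem{ChHi} T.~J. Christiansen and P.~D. Hislop. The resonance counting function for Schr\"odinger operators with generic potentials. \emph{Math. Res. Lett.}, 12:821--826, 2005.
\bibitem{Cun} T.~Cunningham. Schr\"odinger operators with generic potentials achieve maximal resonance density. arXiv:2606.09358.
\bibitem{DZ} S.~Dyatlov and M.~Zworski. \emph{Mathematical theory of scattering resonances}. Graduate Studies in Mathematics, vol. 200. Amer. Math. Soc., 2019.
\bibitem{Galk} J.~Galkowski. A quantitative Vainberg method for black box scattering. arXiv:1511.05894.
\bibitem{GoSi} I.~C. Gohberg and E.~I. Sigal. An operator generalization of the logarithmic residue theorem and the theorem of Rouch\'e. \emph{Math. USSR-Sb.}, 13:603--625, 1971.
\bibitem{LP} P.~D. Lax and R.~S. Phillips. Decaying modes for the wave equation in the exterior of an obstacle. \emph{Comm. Pure Appl. Math.}, 22:737--787, 1969.
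\bibitem{Lev} B.~Ja. Levin. \emph{Distribution of zeros of entire functions}. Amer. Math. Soc., 1964.
\bibitem{McL} W.~McLean. \emph{Strongly elliptic systems and boundary integral equations}. Cambridge University Press, 2000.
\bibitem{Mel} R.~B. Melrose. Polynomial bound on the distribution of poles in scattering by an obstacle. \emph{Journ\'ees \'Equations aux d\'eriv\'ees partielles}, Exp. III, 1--8, 1984.
\bibitem{Nit} J.~A. Nitsche. On Korn's second inequality. \emph{RAIRO Anal. Num\'er.}, 15:237--248, 1981.
\bibitem{SjZw} J.~Sj\"ostrand and M.~Zworski. Complex scaling and the distribution of scattering poles. \emph{J. Amer. Math. Soc.}, 4:729--769, 1991.
\bibitem{StQ} P.~Stefanov. Quasimodes and resonances: sharp lower bounds. \emph{Duke Math. J.}, 99:75--92, 1999.
\bibitem{StUp} P.~Stefanov. Sharp upper bounds on the number of the scattering poles. \emph{J. Funct. Anal.}, 231:111--142, 2006.
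\bibitem{Stein} E.~M. Stein. \emph{Singular integrals and differentiability properties of functions}. Princeton University Press, 1970.
\bibitem{Vain} B.~R. Vainberg. \emph{Asymptotic methods in equations of mathematical physics}. Gordon and Breach, 1989.
\bibitem{Vod} G.~Vodev. Sharp bounds on the number of scattering poles for perturbations of the Laplacian. \emph{Comm. Math. Phys.}, 146:205--216, 1992.
\bibitem{Wil} D.~R. Wilhelmsen. A Markov inequality in several dimensions. \emph{J. Approx. Theory}, 11:216--220, 1974.
\bibitem{ZwRad} M.~Zworski. Sharp polynomial bounds on the number of scattering poles of radial potentials. \emph{J. Funct. Anal.}, 82:370--403, 1989.
\end{thebibliography}
\end{document}
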